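# Gibbs-non-Gibbs dynamical transitions for the nearest-neighbor Ising model quenched to low or zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Ising spins on $\mathbb Z^d$ evolving under nearest-neighbor ferromagnetic Glauber dynamics at inverse temperature $\beta'$. The initial law is any translation-invariant Gibbs measure with a finite-range interaction, for instance a product measure. In 2002 van Enter, Fernández, den Hollander and Redig left open what happens to the Gibbs property when $\beta'$ is large or infinite. For $d\ge3$ we prove that the time-evolved measure is non-Gibbs at all times $t_0\le t\le c\log\beta'$, with $t_0$ and $c>0$ independent of $\beta'$. At zero temperature we prove that it is non-Gibbs at all times $t\ge t_0$, in every dimension $d\ge2$.

For $d\geq3$ we construct one configuration that is bad for all these initial measures. The trajectories that end in it behave like a hard-core lattice gas at high activity, and the two phases of this gas give two competing histories.

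## 1 Introduction and main results

### 1.1 Background

A spin system whose temperature is suddenly changed need not pass through Gibbs states as it relaxes. This was shown by van Enter, Fernández, den Hollander and Redig [5] for *heating*: under a high-temperature dynamics, a low-temperature Ising state becomes non-Gibbs in finite time. For short times the Gibbs property is conserved, at every positive dynamical temperature [5, 17].

The opposite experiment is the *quench*, in which a disordered state is subjected to a low- or zero-temperature dynamics. This is the regime left open in [5]. The method used there expands around independent spin flips [18], and so requires a high dynamical temperature. In [6] the same authors proposed a description meant to hold at all temperatures: the Gibbs property is lost when a given present has several optimal histories.

This description has been confirmed for mean-field models [9, 15, 16], and by Fernández, den Hollander and Martínez [10] for Kac models under independent spin flips. For low-temperature dynamics the closest result is that of Ermolaev and Külske [8], who showed that cooling can make the Curie-Weiss model non-Gibbs. These works use a mean-field notion of Gibbsianness. The results on trees in [2, 4] concern independent spin flips. To our knowledge, loss of the Gibbs property under a quench has not been proved for the nearest-neighbor model on any $\mathbb Z^d$.

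### 1.2 Motivation and outline

We prove that a deep quench destroys the Gibbs property on the lattice, in the Dobrushin-Lanford-Ruelle sense (Theorems 1.4 and 1.5 below). As in [5, 7], we look for a phase transition in a conditioned system. Under heating, that transition is inherited from the initial Hamiltonian. Here the initial Hamiltonian may be zero, so the dynamics has to produce it.

At low temperature it is costly to keep a spin that opposes most of its neighbors from flipping. The histories of a configuration therefore try to have few such spins, and the time $t$ acts on them as an inverse temperature. After reversing time and flipping one sublattice, the histories follow the original dynamics with a reward for every spin that is able to flip (Section 1.6). For a class of final configurations the thermal noise can be integrated out (Proposition 1.3). Within this class we build an array of cells. Each cell collects a large reward if it wins a race against each of its four neighbors. Two neighbors cannot both win, which leads to a hard-core gas.

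Three ideas come from elsewhere. Majority dynamics in three dimensions can carry wires and gates, as shown by Moore [19] in the context of computational complexity. Two-neighbor bootstrap percolation grows by merging rectangles [1]. The ordering of the hard-core gas follows from Dobrushin's shift argument [3], which we use in a form close to [13].

Sections 2 and 3 contain the proofs of the theorems. Appendix A contains the proof of the proposition.

### 1.3 Hamiltonian

Let $\Omega:=\{-1,+1\}^{\mathbb Z^d}$. We write $\sigma^x$ for $\sigma$ flipped at $x$, and $\mu[\zeta_\Lambda]$ for the $\mu$-probability that the configuration equals $\zeta$ on $\Lambda$. Distances refer to the supremum norm unless stated otherwise. Adjacency and connectedness refer to nearest neighbors.

Let $\Phi=(\Phi_A)$ be a translation-invariant interaction of finite range $\rho\ge1$. Put $\|\Phi\|:=\sum_{A\ni0}\|\Phi_A\|_\infty$ and $H:=\sum_A\Phi_A$. Only differences of $H$ between configurations that agree off a finite set are used. Throughout, the initial law $\nu$ is a translation-invariant Gibbs measure for $\Phi$. The static inverse temperature is absorbed into $\Phi$, and $\Phi=0$ is allowed.

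### 1.4 Gibbs versus non-Gibbs

A probability measure on $\Omega$ is *Gibbs* if it satisfies the Dobrushin-Lanford-Ruelle equations for an absolutely summable interaction. All measures below charge every cylinder.

**Definition 1.1 [Bad configurations]** A configuration $\eta$ is *bad* for $\mu$ if there are $x\in\mathbb Z^d$ and $\delta>0$ with the following property. For every finite $\Delta\ni x$ there are finite $\Gamma,\Gamma'\supseteq\Delta$ and $\zeta,\zeta'\in\Omega$, both equal to $\eta$ on $\Delta$, such that
$$
\big|\mu\big(\sigma(x)=+1\mid\zeta_{\Gamma\setminus\{x\}}\big)-\mu\big(\sigma(x)=+1\mid\zeta'_{\Gamma'\setminus\{x\}}\big)\big|\ge\delta .
$$

**Remarks:**

(1) By averaging one may take $\Gamma=\Gamma'$, which gives the definition in [5]. A bad configuration is a point of discontinuity of every version of the conditional probabilities. A Gibbs measure has none.

(2) A translation-invariant Gibbs measure also has *finite energy*: there is a $C_\mu<\infty$ such that
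$$
\mu[\zeta^x_\Lambda]\le e^{C_\mu}\mu[\zeta_\Lambda]\qquad\text{for all }\zeta,\ \Lambda\text{ and }x. \tag{1.1}
$$

### 1.5 Stochastic dynamics

The spin at $x$ flips at rate
$$
c(x,\sigma):=\varphi(k_x(\sigma)),\qquad k_x(\sigma):=\sigma(x)\sum_{x'\sim x}\sigma(x').
$$
We assume that $\varphi\colon2\mathbb Z\to[0,1]$ satisfies, for some $\alpha\in(0,1]$ and $\varepsilon\in[0,\frac12]$,
$$
\varphi(0)=\alpha,\qquad \varphi(k)\le\varepsilon\ \text{ and }\ \varphi(-k)\ge1-\varepsilon\quad\text{for }k>0. \tag{1.2}
$$
The main examples are the heat-bath rates $\varphi(k)=(1+e^{2\beta'k})^{-1}$, which have the same form as the rates in [10], and the Metropolis rates $\varphi(k)=\min(1,e^{-2\beta'k})$. They have $\alpha=\frac12$ and $\alpha=1$, respectively, and $\varepsilon=e^{-4\beta'}$. Zero temperature means $\varepsilon=0$, and we call the corresponding function $\varphi_0$.

We write $\nu_t$ for the law at time $t$ of the infinite-volume process started from $\nu$.

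### 1.6 Conditioned trajectories

Let $\Lambda$ be a cube, $\partial\Lambda$ its inner boundary and $\Lambda^\circ:=\Lambda\setminus\partial\Lambda$. For $b\in[0,1]$, consider the dynamics in which the spins in $\Lambda^\circ$ flip at rate $c$, those in $\partial\Lambda$ flip at the constant rate $b$, and all others are fixed. Denote its transition kernel by $p_t^{\Lambda,b}$ and its expectation by $E^{\Lambda,b}$.

Define the *staggered* configuration $\tilde\sigma(x):=(-1)^{x_1+\dots+x_d}\sigma(x)$. Since $k_x(\tilde\sigma)=-k_x(\sigma)=k_x(\sigma^x)$, the term of the forward equation that belongs to $x\in\Lambda^\circ$ is
$$
c(x,\zeta^x)f(\zeta^x)-c(x,\zeta)f(\zeta)=c(x,\tilde\zeta)\,[f(\zeta^x)-f(\zeta)]+[r(k_x(\tilde\zeta))-1]\,f(\zeta),
$$
where $r(k):=1+\varphi(k)-\varphi(-k)\in[0,2]$. The Feynman-Kac formula therefore gives
$$
\sum_{\sigma\colon\sigma=\zeta\text{ off }\Lambda}e^{-[H(\sigma)-H(\zeta)]}\,p_t^{\Lambda,b}(\sigma,\zeta)=e^{-t|\Lambda^\circ|}\,Z_\Lambda^b(\tilde\zeta), \tag{1.3}
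$$
with
$$
Z^b_\Lambda(\xi):=E^{\Lambda,b}_\xi[e^F],\qquad F:=\int_0^t\sum_{x\in\Lambda^\circ}r(k_x(\xi_s))\,ds-[H(\tilde\xi_t)-H(\tilde\xi_0)]. \tag{1.4}
$$
The path $(\xi_s)$, weighted by $e^F$, is the staggered history of $\zeta$ read backwards in time. A related representation, based on reversibility, appears in [5, Section 3]. We abbreviate $Z_\Lambda:=Z^0_\Lambda$.

We construct $(\xi_s)$ from independent Poisson clocks of two kinds.

- At $x\in\Lambda^\circ$, *regular rings* occur at rate $1-\varepsilon$. Each carries a coin with success probability $\alpha$. The spin flips if $k_x<0$, or if $k_x=0$ and the coin shows success.
- At $x\in\Lambda^\circ$, *faults* occur at rate $\varepsilon$. Each carries a uniform variable, used to flip the spin with probability $[\varphi(k_x)-(1-\varepsilon)\varphi_0(k_x)]/\varepsilon$. This number lies in $[0,1]$ by (1.2). At $x\in\partial\Lambda$, faults occur at rate $b$ and always flip the spin.

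Deleting all faults gives the *fault-free evolution* $(\xi^0_s)$. Let $r_0(k)$ equal $2,1,0$ for $k<0$, $k=0$, $k>0$, respectively. The *reward* of a site $x\in\Lambda^\circ$ is $\int_0^tr_0(k_x(\xi^0_s))\,ds$. Note that
$$
|r-r_0|\le2\varepsilon,\qquad r_0(k)-\varphi_0(k)\ge1_{\{k<0\}}. \tag{1.5}
$$

### 1.7 Reduction: rigid configurations

A *tube* is a translate of $\mathbb Z\times\{0,1\}^{d-1}$, with the infinite factor in any of the $d$ coordinates. Each of its sites has $d+1$ neighbors in the tube.

**Definition 1.2 [Rigid configurations]** Let $\xi\in\Omega$, and let $\mathbb Z^d$ be partitioned into *frozen sites*, *switches* (single sites) and *chambers* (finite sets). A *frozen tube* is a tube of frozen sites on which $\xi$ is constant. We call $\xi$ *$R$-rigid* if the following hold.

(a) Every frozen site lies in a frozen tube or in a brick. A *brick* is a set of frozen sites of diameter at most $R$, each of which has at least $d+1$ neighbors that carry the same spin as itself and lie in the brick or in frozen tubes.

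(b) Every switch has at least $d+1$ frozen neighbors with a common spin.

(c) Every chamber has diameter at most $R$, and no two chambers are adjacent.

In the fault-free evolution from a rigid configuration, frozen sites never flip and have no reward. A switch takes the common spin in (b) at its first regular ring and keeps it. A chamber is driven by its own rings and by the adjacent switches.

Let $\omega$ denote the regular rings, with their coins, at the non-frozen sites. Let $\mathbb E$ be the expectation over $\omega$, and $G(\omega)$ the sum of all rewards.

**Proposition 1.3 [Elimination of faults]** There are constants $\kappa,\kappa_1$, depending only on $d,R,\Phi$, such that the following hold for $t\ge1$, $\varepsilon\le\exp(-e^{\kappa t})$ and every $R$-rigid $\xi$.

(i) There are functions $\Psi_X(\omega)$, indexed by the finite connected sets $X\subseteq\mathbb Z^d$, such that
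$$
Z_\Lambda(\xi)=\mathbb E\Big[\exp\Big(G+\sum_X\Psi_X\Big)\Big],\qquad \sup_x\sum_{X\ni x}e^{|X|}\|\Psi_X\|_\infty\le\kappa_1 . \tag{1.6}
$$
Given $\Lambda$, the partition and the frozen spins, $\Psi_X$ depends only on the restrictions of $\omega$ and $\xi$ to $X$.

(ii) Let $v\in\mathbb Z^d$ have odd coordinate sum. Suppose that translation by $v$ preserves the partition, and that $\xi(x+v)=-\xi(x)$ for all frozen $x$ and all $x\in X$. If $X,X+v\subseteq\Lambda^\circ$ and $\omega'(x)=\omega(x+v)$ for all non-frozen $x\in X$, then $\Psi_X(\omega')=\Psi_{X+v}(\omega)$.

(iii) As $|\Lambda|\to\infty$, uniformly in $R$-rigid $\xi$,
$$
\log\nu_t[\tilde\xi_\Lambda]=\log\nu[\tilde\xi_\Lambda]-t|\Lambda|+\log Z_\Lambda(\xi)+o(|\Lambda|). \tag{1.7}
$$

The rewards are of order $t$, whereas $\kappa_1$ does not depend on $t$. For large $t$, both the noise and the initial Hamiltonian are therefore perturbations.

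### 1.8 Loss of Gibbsianness

**Theorem 1.4 [Quench to low or zero temperature]** Let $d\ge3$. There is an $\eta\in\Omega$ with the following property. For every $\Phi$ and $\alpha$ there are $t_0,\kappa\in(0,\infty)$ such that $\eta$ is bad for $\nu_t$ whenever
$$
t\ge t_0\qquad\text{and}\qquad\varepsilon\le\exp(-e^{\kappa t}).
$$
In particular, for heat-bath and Metropolis dynamics at inverse temperature $\beta'\le\infty$, the measure $\nu_t$ is non-Gibbs at all finite times $t_0\le t\le\kappa^{-1}\log(4\beta')$.

**Theorem 1.5 [Quench to zero temperature in the plane]** Let $d=2$ and $\varepsilon=0$. For every $\Phi$ and $\alpha$ there is a $t_0<\infty$ such that, for all $t\ge t_0$, the measure $\nu_t$ violates (1.1) and hence is non-Gibbs.

**Remarks:**

(1) For large finite $\beta'$ and $d\ge3$, Theorem 1.4 and short-time conservation [5, 17] give a passage from Gibbs to non-Gibbs before a time that does not depend on $\beta'$. At zero temperature the Gibbs property is eventually lost for good, in every $d\ge2$.

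(2) No sign, symmetry or smallness condition is imposed on $\Phi$. The constants depend on $\Phi$, as they must, because a Gibbs measure at the dynamical temperature is stationary.

(3) We do not settle the case $d=2$ with $\beta'<\infty$. Nor do we settle what happens at fixed $\beta'<\infty$ after time $\kappa^{-1}\log(4\beta')$.

## 2 Proof of Theorem 1.4

Let $m$ be a large multiple of $3$. In this section $C$ denotes absolute constants, which may change from line to line. They do not depend on $m$. We first choose $m$ large compared with them, and then $t_0\ge1$ large depending on $m,d,\Phi,\alpha$. We take $\kappa$ and $\kappa_1$ from Proposition 1.3 with $R=2m+2$, and assume that $t\ge t_0$ and $\varepsilon\le\exp(-e^{\kappa t})$.

### 2.1 Construction of the bad configuration

**One cell.** In the square $Q:=[-m,m]^2\cap\mathbb Z^2$, with coordinates $(i,j)$, define the blocks
$$
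B_1:=\{i,j\le0\},\quad B_2:=\{i,j\ge3\},\quad B_3:=\{i\le-1,\ j\ge4\},\quad B_4:=\{i\ge4,\ j\le-1\}.
$$
The rest of $Q$ is the chamber $K$. It contains four *lanes*, two along $B_1$ and two along $B_2$. The outer end of a lane is its *port*. Each port is adjacent to one *own switch*, which lies in a block, and to one *foreign switch*, which lies outside $Q$.

| lane | port | own switch | foreign switch |
|---|---|---|---|
| $\{(i,2):i\ge3\}$ | $(m,2)$ | $(m,3)$ | $(m+1,2)$ |
| $\{(2,j):j\ge3\}$ | $(2,m)$ | $(3,m)$ | $(2,m+1)$ |
| $\{(i,1):i\le0\}$ | $(-m,1)$ | $(-m,0)$ | $(-m-1,1)$ |
| $\{(1,j):j\le0\}$ | $(1,-m)$ | $(0,-m)$ | $(1,-m-1)$ |

The sites of the blocks other than the own switches are called *solid*.

```
                          b
          # # # # # # . . o a # # #
          # # # # # # . . o # # # #
          # # # # # # . . o # # # #
 j = 3    . . . . . . . . o # # # a
 j = 2    . . . . . . . . . o o o o b
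 j = 1  b o o o o o o o . . . . . .
 j = 0    a # # # # # # o . . . . .
          # # # # # # # o . . # # #
          # # # # # # # o . . # # #
          # # # # # # # o . . # # #
          # # # # # # # o . . # # #
          # # # # # # # o . . # # #
          # # # # # # a o . . # # #
                        b
```

*Figure 1. A cell for $m=6$: solid sites (#), lanes (o), other chamber sites (.), own switches (a) and foreign switches (b).*

**The plane.** Put $v_1:=(2m+1,2)$ and $v_2:=(2,2m+1)$. Both have odd coordinate sum. For $y\in\mathbb Z^2$, cell $y$ is the translate of the above by $v_y:=y_1v_1+y_2v_2$, with square $Q_y$ and chamber $K_y$.

Two squares overlap only when their labels differ by $\pm(1,-1)$. The overlap is then a $2\times2$ corner that is solid in both. The squares cover $\mathbb Z^2$, because the lattice generated by $v_1,v_2$ has index $|Q|-4$.

Each edge $\{y,y'\}$ of the label lattice carries two switches: one is own for $y$ and foreign for $y'$, and the other is own for $y'$ and foreign for $y$. Every neighbor of $K$ outside $Q$ is a foreign switch or a solid site of one of the cells $\pm e_1,\pm e_2$.

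Define three planar configurations, the *ceiling* $\chi^+$, the *layer* $\chi^0$ and the *floor* $\chi^-$. On $Q$ they are given by

| | solid sites | own switches | $K$ |
|---|---|---|---|
| $\chi^+$ | $-$ | $-$ | $-$ |
| $\chi^0$ | $-$ | $+$ | $+$ |
| $\chi^-$ | $-$ | $-$ | $+$ |

They are extended by $\chi(u+v_y)=(-1)^{y_1+y_2}\chi(u)$, which is consistent on the overlaps.

**The lattice.** Write $x=(u,z,w)\in\mathbb Z^2\times\mathbb Z\times\mathbb Z^{d-3}$, and let $M>2d$ be an integer. Call $w$ *active* if $w\in(2M\mathbb Z)^{d-3}$; for $d=3$ this always holds. For active $w$ put
$$
\xi^M(u,z,w):=\begin{cases}\chi^0(u),&z\in M\mathbb Z,\\ \chi^+(u),&z\bmod 2M\in(0,M),\\ \chi^-(u),&z\bmod 2M\in(M,2M).\end{cases}
$$
For inactive $w$ put $\xi^M(u,z,w):=s(w)\chi^+(u)$. Here $s(w):=+1$ if $(\sum_lw_l)\bmod2M\in[0,M)$, and $s(w):=-1$ otherwise.

The planes with $w$ active and $z\in M\mathbb Z$ are the *layers*. Their switches and chambers are those described above. All other sites are declared frozen. We identify $\mathbb Z^2$ with the layer $z=0$, $w=0$.

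As $M\to\infty$, $\xi^M$ converges pointwise. **We let $\eta$ be the staggered version of the limit.**

**Lemma 2.1 [Rigidity]** The configuration $\xi^M$ is $(2m+2)$-rigid and changes sign under translation by $v_1$ or $v_2$. In the fault-free evolution each switch flips at its first regular ring and never again. At a chamber site, $k_x$ equals the contribution of the four neighbors in the layer.

*Proof.* The sign change and condition (c) hold by construction.

Let $d=3$. Every solid $u$ lies in a solid $2\times2$ square on which $\chi^+$, $\chi^0$ and $\chi^-$ all equal the same constant. Hence $\{u\}\times\mathbb Z$ lies in a frozen tube. For the other frozen sites it suffices to treat cell $0$.

For two consecutive ceiling heights, take the sites at these heights over $K$ and the own switches. Each has at least three horizontal neighbors over $Q$. These are minus, and they belong to this set or to frozen tubes. With the vertical neighbor this makes four, so the set is a brick.

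For two consecutive floor heights, take the sites at these heights under $K$ and the foreign switches. They are all plus. The blocks are at mutual $\ell^1$-distance at least $3$, so a site of $K$ has at most one neighbor in them. Its other neighbors are in $K$, or are foreign switches, or are solid plus sites. A foreign switch is adjacent to its port in $K$ and to two solid plus sites. So this set is a brick too.

Every switch is own for one cell and foreign for another, so (a) follows. An own switch of cell $0$ starts as plus and has four frozen minus neighbors: two solid sites, the floor and the ceiling. This gives (b). At a chamber site, floor and ceiling cancel.

Let $d>3$. For inactive $w$, take the cube $w+\{0,1\}^{d-3}$ if $(\sum_lw_l)\bmod M<M/2$, and the cube $w-\{0,1\}^{d-3}$ otherwise. It consists of inactive points with equal $s$. Every $u$ lies in a $2\times2$ square on which $\chi^+$ is constant. Hence every site with inactive $w$ lies in a frozen tube in the $z$-direction.

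For active $w$, the tubes found for $d=3$ extend to frozen tubes through $w+\{0,1\}^{d-3}$. Finally, $s(w+e_l)=-s(w-e_l)$ for active $w$. Thus each site with active $w$ gains $d-3$ neighbors of each sign, all in frozen tubes, and the counts above carry over. $\square$

### 2.2 Vacant and occupied cells

To *preset* a switch means to reverse its initial spin. This preserves rigidity, and a preset switch never flips in the fault-free evolution. For a switch $a$ let $T_a$ be the time of its first regular ring in $[0,t]$. Put $T_a:=\infty$ if there is none, and $T_a:=0$ if $a$ is preset.

Call a cell *occupied* if $T_a<T_b$ on each of its four edges, where $a$ is the own switch and $b$ the foreign switch. Otherwise call it *vacant*. Adjacent cells cannot both be occupied.

The *package* of cell $y$ consists of $K_y$ and its eight switches. Packages of distinct non-adjacent cells are disjoint. Let $g_y\ge0$ be the total reward of $K_y$ and the four own switches. Both $g_y$ and the occupancy of $y$ are determined by the rings and presets in the package.

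For a cell whose package lies in $\Lambda^\circ$, define
$$
\lambda:=\mathbb E[e^{g_y}]\ \text{ with no presets},\qquad \lambda':=\mathbb E[e^{g_y}]\ \text{ with only }(m,3)+v_y\text{ preset}.
$$
These numbers depend only on $m,\alpha,\varepsilon,t$.

**Lemma 2.2 [Reward gap]** Suppose that the package of $y$ lies in $\Lambda^\circ$.

(a) If $y$ is vacant, then $g_y\le104\,t$, whatever the presets.

(b) $\min(\lambda,\lambda')\ge e^{mt/2}$.

*Proof.* Take $y=0$.

(a) Pick a lane whose switches satisfy $T_b\le T_a$. The switch $a$ is minus from time $T_a$ on, and $b$ is minus only before time $T_b$. So they are never minus together.

For $l=1,2$ let $B_l'$ be the smallest rectangle containing $B_l$ and its lanes, the picked lane excepted. Then $B_1'\subseteq\{i\le1,j\le1\}$ and $B_2'\subseteq\{i\ge2,j\ge2\}$, and one of these four inequalities can be improved by $1$. Hence $B_1',B_2',B_3,B_4$ are at mutual $\ell^1$-distance at least $3$.

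Put $Y:=K\cap(B_1'\cup B_2')$. It consists of three lanes and one corner site, $(1,1)$ or $(2,2)$, and it forms two disjoint paths. A site of $K\setminus Y$ has at most one neighbor in the four rectangles. The only site of $K\setminus Y$ next to a foreign switch is the picked port, whose neighbor in the rectangles is $a$. Therefore, as long as $K\setminus Y$ is plus, each of its sites has at most one minus neighbor in the layer. It follows that $K\setminus Y$ stays plus and has no reward.

Let $A\subseteq Y$ be the current set of minus sites in $K$. Let $E(A)$ be the set of bonds inside $A$, and $n_u$ the number of minus neighbors of $u$ in the layer outside $K$. Consider
$$
\mathcal E:=\sum_{u\in A}(4-2n_u)-2|E(A)|.
$$
This is the number of disagreeing layer bonds that meet $K$, minus the same number with $K$ all plus. It starts at $0$, and flips in $K$ do not increase it. Each of the at most eight switch flips changes it by at most $2$. Hence $\mathcal E\le16$.

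On the other hand, $n_u\le1$ except at the three ports in $Y$, where $n_u\le2$. So $\mathcal E\ge2(|A|-|E(A)|)-6$. Since $A$ is a union of paths, it has $|A|-|E(A)|\le11$ components.

A lane site of $Y$ other than a port lies between a solid minus site and a plus site of $K\setminus Y$. It can have $k_u\le0$ only if it disagrees with a neighbor in the direction of the lane. It is then an endpoint of a component of $A$, or is next to one in $Y$. Counting also the ports, the corner site and the own switches, at most $44+3+1+4=52$ sites earn a reward at any time. Since $r_0\le2$, the claim follows.

(b) Suppose that the four foreign switches do not ring in $[0,t]$. This has probability at least $e^{-4t}$. The following sites can then be turned minus, in this order:

1. the own switches that are not preset;
2. the four lanes, from the ports inwards;
3. $(1,1)$, $(2,2)$, $(1,2)$, $(0,2)$, $(1,3)$, $(0,3)$;
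4. $(-1,3),(-2,3),\dots,(-m,3)$;
5. $(-3,2),(-6,2),\dots,(-m,2)$.

Indeed, each chamber site in the list has two minus neighbors in the layer when its turn comes. With probability at least some $p(m,\alpha)>0$, exactly these flips occur during $[0,1]$. Afterwards the $2m/3$ sites $(i,2)$ with $-m\le i\le0$ and $3\nmid i$ have $k<0$.

Require that no further flip occurs in $K$ during $[1,t]$. By (1.5),
$$
\min(\lambda,\lambda')\ge p(m,\alpha)\,e^{-4t}\,e^{(2m/3)(t-1)}.
$$
This is at least $e^{mt/2}$ for $m\ge30$ and $t_0$ large. $\square$

### 2.3 Two phases of the conditioned trajectories

For $n\ge3$ let $V_n:=\{y\in\mathbb Z^2:|y|_1\le n\}$. Take $M>n+3$ so large that the squares $Q_y$ with $y\in V_{n+2}$ lie within distance $M/2$ of the origin, and that $\kappa_1(M+1)^2e^{-M}\le1$. Assume that $\Lambda^\circ\supseteq[-2M,2M]^d$.

Call $\xi$ an *$n$-configuration* if it is obtained from $\xi^M$ by presetting switches in such a way that, in the layer through the origin,

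- no switch on an edge meeting $V_n$ is preset;
- both switches are preset on every edge between $V_{n+1}$ and its complement.

The cells with $|y|_1=n+1$ are then always vacant.

Fix such a $\xi$. Let $W$ be the integrand in (1.6), put $Z:=\mathbb E[W]$, and let $\mathbf P(\cdot):=\mathbb E[W;\cdot]/Z$.

Let $N\subseteq V_n$ be a set of pairwise non-adjacent cells. Define $W_N$ by deleting from the exponent of $W$ all $g_y$ with $y$ in or adjacent to $N$, and all $\Psi_X$ with $X$ meeting a package of $N$. Then $W_N$ does not depend on the rings or presets in these packages. We take $t_0\ge\kappa_1(|K|+8)$, so the deleted $\Psi_X$ have total norm at most $t|N|$. Since $g_y\ge0$,
$$
W\ge e^{-t|N|}\,W_N\prod_{y\in N}e^{g_y},\qquad\text{and hence}\qquad Z\ge(e^{-t}\lambda)^{|N|}\,\mathbb E[W_N]. \tag{2.1}
$$
In the other direction, Lemma 2.2(a) gives
$$
W\le e^{Ct}\,W_{\{y\}}\,e^{g_y}\qquad\text{when all neighbors of }y\text{ are vacant}. \tag{2.2}
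$$

**Lemma 2.3 [Selection of a phase]** If $y_0\in V_n$ and $|y_0|_1\not\equiv n\pmod 2$, then
$$
\mathbf P(y_0\text{ is occupied})\le e^{Ct}/\lambda .
$$

*Proof.* Call a cell $y$ *wrong* if $|y|_1\not\equiv n\pmod2$. The proof has three steps.

**1. Contours.** Suppose that $y_0$ is occupied. Take the occupied wrong cells of $V_n$ together with their neighbors, which also lie in $V_n$. Let $S$ be the connected component of $y_0$ in this set, with its holes filled. Then $S\subseteq V_n$, and the set $\partial S$ of edges leaving $S$ is dual to a circuit around $y_0$.

Both endpoints of an edge of $\partial S$ are vacant. The inner endpoint is a neighbor of an occupied wrong cell. The outer endpoint is therefore wrong. If it lies in $V_n$, it cannot be occupied, as it would then belong to $S$. Otherwise it has $\ell^1$-norm $n+1$.

Fix a possible value of $S$. Choose $e\in\{\pm e_1,\pm e_2\}$ such that
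$$
N:=\{y\in S:y+e\notin S\}\qquad\text{satisfies}\qquad \tfrac14|\partial S|\le|N|\le|\partial S|.
$$
The cells of $N$ all have the same parity, so they are pairwise non-adjacent.

Let $v:=v_e$, and let $I$ be the union of the packages of $S$. Choose a permutation $\pi$ of $I$ with $\pi(x)=x+v$ whenever $x,x+v\in I$. Put $\omega'(x):=\omega(\pi(x))$ on $I$, and $\omega':=\omega$ elsewhere. Then $\omega'$ has the same law as $\omega$. We claim that, for $\omega$ with contour $S$,
$$
W(\omega)\le e^{Ct|\partial S|}\,W_N(\omega'). \tag{2.3}
$$

**2. Proof of (2.3).** We begin with the rewards. The endpoints of $\partial S$ contribute at most $208\,t|\partial S|$ to $G(\omega)$. Let $y$ be any other cell.

- If $y\notin S$, then its package is disjoint from $I$. So $g_y(\omega)=g_y(\omega')$, and this term occurs in $W_N(\omega')$.
- If $y\in S$, then $y-e\in S\setminus N$ and $g_y(\omega)=g_{y-e}(\omega')$. If $y-e$ were adjacent to some $y'\in N$, then $y$ would be adjacent to $y'+e\notin S$, which is excluded. So this term also occurs in $W_N(\omega')$.

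The rewards in the other layers are unchanged, and the remaining rewards in $W_N(\omega')$ are non-negative.

It remains to compare $\sum_X\Psi_X$ at $\omega$ and at $\omega'$. Only sets that meet $I$ matter. Those with $|X|\ge M$ have total norm at most $\kappa_1|I|e^{-M}\le1$. The others lie in $\Lambda^\circ$ and meet no other layer.

Among the latter, let $\mathcal X$ be the family of sets whose projection on $\mathbb Z^2$ meets only squares $Q_y$ with $y,y-e\in S$. By Proposition 1.3(ii),
$$
\Psi_X(\omega)=\Psi_{X-v}(\omega'),\qquad X\in\mathcal X .
$$
Labels of adjacent or overlapping squares are at $\ell^1$-distance at most $2$. By connectedness, a remaining set that is not in $\mathcal X\cap(\mathcal X-v)$ has a projection that meets some $Q_y$ with $y$ within distance $3$ of an endpoint of $\partial S$. There are at most $C|\partial S|$ such $y$. For each of them, (1.6) bounds the total norm of these terms by
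$$
\kappa_1\sum_{u\in\mathbb Z^2}e^{-\operatorname{dist}(u,Q_y)},
$$
because a set containing the layer site $u$ has size at least $\operatorname{dist}(u,Q_y)$. This bound does not depend on $t$.

For $t_0$ large the two sums thus differ by at most $t|\partial S|$. Deleting the terms that meet the packages of $N$ costs at most another $t|N|$. This proves (2.3).

**3. Summation.** By (2.1) and (2.3), the contour $S$ has probability at most $(e^{Ct}\lambda^{-1/4})^{|\partial S|}$. There are at most $l3^l$ dual circuits of length $l$ around $y_0$. Hence
$$
\mathbf P(y_0\text{ is occupied})\le\sum_{l\ge4}l\,\big(3e^{Ct}\lambda^{-1/4}\big)^l .
$$
By Lemma 2.2(b), the bracket is at most $\frac12$ when $m$ is large. The sum is then at most a constant times its first term. $\square$

### 2.4 Discontinuity of the conditional probabilities

Let $x_0:=(m,3)$ be the own switch of cell $0$ on the edge $\{0,e_1\}$. The next lemma shows that the spin at $x_0$ detects the phase.

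**Lemma 2.4 [Detection of the phase]** There is a $\vartheta>0$, independent of $n,M,\Lambda$, such that for every $n$-configuration $\xi$,
$$
\frac{Z_\Lambda(\xi^{x_0})}{Z_\Lambda(\xi)}\ge\vartheta\quad\text{if }n\text{ is even},\qquad \frac{Z_\Lambda(\xi^{x_0})}{Z_\Lambda(\xi)}\le\frac{\vartheta}{16}\quad\text{if }n\text{ is odd}.
$$

*Proof.* Write $W'$ and $Z'$ for the system in which $x_0$ is preset. It has the same $W_{\{0\}}$. For $N=\{0\}$ and $y=0$ it satisfies (2.1) and (2.2), with $\lambda'$ in place of $\lambda$.

*Even $n$.* By Lemmas 2.3 and 2.2(b), all neighbors of $0$ are vacant with $\mathbf P$-probability at least $\frac12$. So (2.2) gives $Z\le2e^{Ct}\lambda\,\mathbb E[W_{\{0\}}]$. By (2.1), $Z'\ge e^{-t}\lambda'\,\mathbb E[W_{\{0\}}]$. Thus, for an absolute constant $C_0$,
$$
Z'/Z\ge\vartheta:=e^{-C_0t}\,\lambda'/\lambda .
$$

*Odd $n$.* We split $Z'$ according to the state of cell $0$.

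In the system without the preset, Lemma 2.2 gives $\mathbb E[e^{g_0};0\text{ occupied}]\ge\lambda-e^{104t}\ge\lambda/2$. By (2.1) and Lemma 2.3,
$$
\tfrac12e^{-t}\lambda\,\mathbb E[W_{\{0\}}]\le\mathbb E[W;0\text{ occupied}]\le e^{Ct}Z/\lambda .
$$
The neighbors of an occupied cell are vacant, so (2.2) yields
$$
\mathbb E[W';0\text{ occupied}]\le e^{Ct}\lambda'\,\mathbb E[W_{\{0\}}]\le e^{Ct}Z\lambda'/\lambda^2. \tag{2.4}
$$

Next, obtain $U$ from $W$ by deleting $g_0$, $g_{e_1}$ and all $\Psi_X$ with $X$ containing a switch of the edge $\{0,e_1\}$. It is the same in both systems, and it does not depend on the rings at these two switches. When $x_0$ is preset, cell $e_1$ is always vacant. Hence
$$
\mathbb E[W';0\text{ vacant}]\le e^{Ct}\,\mathbb E[U].
$$
Without the preset, $W\ge e^{-t}U$, and $e_1$ is vacant whenever its own switch on this edge does not ring. Therefore $\mathbb E[U]\le e^{2t}Z\,\mathbf P(e_1\text{ vacant})$.

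By Lemma 2.3, the probability that some neighbor of $e_1$ is occupied is at most $e^{Ct}/\lambda$. By (2.2), Lemma 2.2(a) and (2.1), the same bound holds for the probability that $e_1$ and all its neighbors are vacant. We conclude that
$$
\mathbb E[W';0\text{ vacant}]\le e^{Ct}Z/\lambda. \tag{2.5}
$$

Adding (2.4) and (2.5), and using Lemma 2.2(b), we get
$$
\frac{Z'}{Z}\le e^{Ct}\,\frac{\lambda'}{\lambda}\Big(\frac1\lambda+\frac1{\lambda'}\Big)\le2e^{(C-m/2)t}\,\frac{\lambda'}\lambda .
$$
For $m$ large this is at most $\vartheta/16$. $\square$

*Proof of Theorem 1.4.* Fix a finite set $\Delta$ containing all sites within distance $\rho$ of $x_0$. Let $\mathcal L$ be the lattice generated by $2Mv_1,2Mv_2,2Me_3,\dots,2Me_d$. Translations in $\mathcal L$ preserve $\xi^M$ and commute with staggering.

Obtain $\xi^{(0)}$ from $\xi^M$ by presetting both switches on every edge leaving $V_{n+1}$, together with all their $\mathcal L$-translates. For $n$ large, and then $M$ large, $\tilde\xi^{(0)}$ equals $\eta$ on $\Delta$.

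For a large cube $\Lambda$, list as $x_1,\dots,x_J$ the points $x\in\mathcal L$ with $x+[-2M,2M]^d\subseteq\Lambda^\circ$. The ratio $J/|\Lambda|$ has a positive limit. Let $\xi^{(l)}$ be $\xi^{(l-1)}$ with the switch $x_0+x_l$ preset. Seen from $x_l$, the configuration $\xi^{(l-1)}$ is an $n$-configuration. So Lemma 2.4 applies to each ratio $Z_\Lambda(\xi^{(l)})/Z_\Lambda(\xi^{(l-1)})$.

Since $\Phi$ has finite range, the corresponding ratios of $\nu$-probabilities all equal $h:=e^{-[H(\eta^{x_0})-H(\eta)]}$. Put
$$
q_l:=\nu_t[\tilde\xi^{(l)}_\Lambda]\,/\,\nu_t[\tilde\xi^{(l-1)}_\Lambda].
$$
Applying (1.7) to $\xi^{(0)}$ and $\xi^{(J)}$, we obtain
$$
\frac1J\sum_{l=1}^J\log q_l=\log h+\frac1J\sum_{l=1}^J\log\frac{Z_\Lambda(\xi^{(l)})}{Z_\Lambda(\xi^{(l-1)})}+o(1).
$$
Take $\Lambda$ large. If $n$ is even, then some $q_l$ is at least $h\vartheta/2$. If $n$ is odd, then some $q_l$ is at most $h\vartheta/8$.

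The measure $\nu_t$ is translation invariant. Hence $q_l/(1+q_l)$ is the conditional probability that $\sigma(x_0)=-\eta(x_0)$, given a configuration on $(\Lambda-x_l)\setminus\{x_0\}$ that agrees with $\eta$ on $\Delta\setminus\{x_0\}$. Since $h$ and $\vartheta$ do not depend on $\Delta$, the two parities of $n$ give conditional probabilities that differ by a fixed positive amount. So $\eta$ is bad. $\square$

## 3 Proof of Theorem 1.5

We construct configurations in which a change of $20$ spins releases an arbitrarily large reward. The change has to make itself felt in a large region within unit time, at a bounded cost per site. We achieve this with a hierarchy of corridors.

**1. Construction.** Let $\ell$ be a large multiple of $30$, to be fixed as an absolute constant. For $n\in\mathbb N$ put $L:=2^n\ell$ and $Q:=[-4,L]^2\cap\mathbb Z^2$. For $0\le q\le n$ let
$$
U_q:=\big\{(i,j)\in Q:\ i\text{ or }j\text{ lies in }2^q\ell\,\mathbb Z+\{-4,\dots,0\}\big\},
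$$
and put $U_{n+1}:=[-4,0]^2\cap\mathbb Z^2$. For $q\le n$ the set $U_q$ is a grid of corridors of width $5$, and
$$
|U_q|\le40\,\ell\,4^n2^{-q}. \tag{3.1}
$$
The set $Q\setminus U_0$ consists of $4^n$ translates of $[1,\ell-5]^2$ by vectors in $\ell\mathbb Z^2$.

We define a set $A$ of *seeds*. In $U_0$ the seeds are the sites with $i+2j\equiv0\pmod5$. Any five consecutive sites of $U_0$ in a row or a column contain one. In $[1,\ell-5]^2$, and likewise in its translates, we place for each $j\in\{7,12,\dots,\ell-8\}$ a *fuse*, consisting of the seeds
$$
\big(2s,\ j+(s\bmod2)\big),\qquad1\le s\le(\ell-12)/2 .
$$
Any two seeds are at $\ell^1$-distance at least $3$.

Let $\xi$ be minus on $A$ and plus on $Q\setminus A$. Let $\xi'$ be obtained from $\xi$ by making $U_{n+1}$ minus, which changes $20$ spins. Repeat both patterns with period $L+7$ in both directions, with plus spins in the gaps. The gaps have width $2$ and are unions of tubes. So both configurations are $(L+4)$-rigid, with the copies of $Q$ as chambers.

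Let $z(\xi)$ and $z(\xi')$ be the expected exponential of the total reward of one chamber contained in $\Lambda^\circ$.

**2. Upper bound for $\xi$.** No plus site ever has two minus neighbors. So the only flips are those of the seeds, each at its first ring. With $T$ a standard exponential variable,
$$
z(\xi)=\big(E[e^{2\min(T,t)}]\big)^{|A|}\le(2e^t)^{|A|}. \tag{3.2}
$$

**3. A schedule of flips for $\xi'$.** We group flips into *rounds*, such that the flips of a round are allowed in any order once the earlier rounds are complete.

If a cross-section of a corridor is minus, then the next cross-section can be made minus in four rounds, by spreading from its seed. Consequently, once $U_{q+1}$ is minus, $U_q$ can be made minus in $2^{q+3}\ell$ rounds, with at most one flip at each site. Call this *stage $q$*, and run the stages $q=n,n-1,\dots,0$.

A final stage treats all fuses in parallel, in at most $3\ell$ rounds. For a fuse in rows $j$ and $j+1$, the sites $(0,j)$ and $(0,j+1)$ are by now minus. Proceed as follows.

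- For $s=1,2,\dots$, turn minus the site to the left of the $s$-th seed, then the other site of that column in these two rows, and then the other site of the seed's column. At the end $[1,\ell-12]\times\{j,j+1\}$ is minus.
- Turn row $j+1$ plus again, from $i=\ell-12$ down to $i=1$.
- Turn plus the sites $(i,j)$ with $i\in\{3,6,\dots,\ell-12\}$.

Every site has at least two disagreeing neighbors when it flips. At the end, the $\frac23(\ell-12)-1$ sites $(i,j)$ with $2\le i\le\ell-12$ and $3\nmid i$ have $k<0$. The fuse had only $\frac12(\ell-12)$ seeds.

There are $4^n(\ell-10)/5$ fuses, and by (3.1) the corridors contain at most $40\ell\,4^n$ seeds. We can therefore fix $\ell$ such that the final configuration has at least $|A|+4^n$ sites with $k<0$.

**4. Lower bound for $\xi'$.** Give stage $q$ a time interval of length $2^{-q-2}$, and the final stage one of length $\frac12$. These fit into $[0,1]$. Divide each interval equally among its rounds. A round of stage $q$ then lasts $2^{-2q-5}/\ell$.

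Require that the rings in $Q$ during $[0,1]$ are exactly one for each scheduled flip, in the interval of its round and with a successful coin. Each site flips at most twice in the final stage. So this event has probability at least
$$
e^{-|Q|}\Big(\frac{\alpha}{6\ell}\Big)^{2|Q|}\prod_{q=0}^n\Big(\frac{\alpha\,2^{-2q-5}}{\ell}\Big)^{|U_q|}\ge e^{-C4^n}.
$$
Here we used (3.1) and $\sum_q(q+1)2^{-q}<\infty$. In this section $C$ may depend on $\alpha$ and $\Phi$, but not on $n$ or $t$.

Require also that no flip occurs in $Q$ during $[1,t]$. By (1.5),
$$
z(\xi')\ge\exp\big[(t-1)(|A|+4^n)-C4^n\big]. \tag{3.3}
$$

**5. Conclusion.** Since $|A|\le C4^n$, (3.2) and (3.3) give $\log z(\xi')-\log z(\xi)\ge(t-C)4^n$.

The chambers evolve independently, and those that meet $\partial\Lambda$ contribute $o(|\Lambda|)$ to $\log Z_\Lambda$. The Hamiltonian term in (1.4) is at most $2\|\Phi\||\Lambda|$ in absolute value. So is $\log\nu[\tilde\xi'_\Lambda]-\log\nu[\tilde\xi_\Lambda]$. As $\varepsilon=0$, (1.7) applies for every $n$. Using $(L+7)^2\le C4^n$, we find
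$$
\liminf_{|\Lambda|\to\infty}\frac{(L+7)^2}{|\Lambda|}\log\frac{\nu_t[\tilde\xi'_\Lambda]}{\nu_t[\tilde\xi_\Lambda]}\ge(t-C)4^n .
$$
If $\nu_t$ satisfied (1.1), then the left-hand side would be at most $20\,C_{\nu_t}$ for every $n$. This is impossible for $t\ge t_0:=C+1$. Since $\nu_t$ is translation invariant, it is not Gibbs. $\square$

## A Proof of Proposition 1.3

### A.1 Outline

A single fault can set off flips along a frozen tube. These flips have to occur one after the other, so the damaged length has a tail that is smaller than any exponential. This beats the weight $e^F$ and leads to a convergent polymer expansion. We carry it out for $Z^b_\Lambda$, for all $\varepsilon,b\le\exp(-e^{\kappa t})$.

Fix $\omega$. Let $\theta$ denote the remaining randomness, namely all faults and the regular rings at frozen sites. Let $\varepsilon_x\in\{\varepsilon,b,0\}$ be the fault rate at $x$. Write $F=\sum_xf_x$ with
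$$
f_x:=1_{\Lambda^\circ}(x)\int_0^tr(k_x(\xi_s))\,ds-\sum_{A\ni x}\frac{\Phi_A(\tilde\xi_t)-\Phi_A(\tilde\xi_0)}{|A|}.
$$
Then $|f_x|\le2t+2\|\Phi\|$, and $f_x$ depends only on the trajectories within distance $\rho$ of $x$.

Let $F_0$ be the value of $F$ along the fault-free evolution. The fault-free trajectory of a site depends only on $\omega$ and $\xi$ within distance $R+1$ of it.

We use the following standard form of the cluster expansion; see [14] and [12, Chapter 5]. A *polymer* is a finite connected subset of $\mathbb Z^d$. Two polymers are *compatible* if they are disjoint and not adjacent. Given weights $w$, finitely many of them non-zero, let $\Xi$ be the sum of $\prod w(P)$ over all pairwise compatible families. There is a $\kappa_d<\infty$ such that, if $|w(P)|\le e^{-\kappa_d|P|}$ for all $P$, then
$$
\log\Xi=\sum_{X\text{ finite, connected}}\psi_X,\qquad\sum_{X\ni x}e^{|X|}\sup_w|\psi_X|\le1. \tag{A.1}
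$$
The supremum runs over all such weights. Each $\psi_X$ is a translation-covariant function of the weights of the polymers contained in $X$.

### A.2 Polymer representation

**1. The damaged set.** A *section* of a frozen tube is one of its cross-sections, a copy of $\{0,1\}^{d-1}$. A section is *hit* at time $s$ in either of two cases: it has a fault at time $s$, or it has a regular ring at time $s$ and an adjacent section of the same tube was hit earlier.

Let $D$ consist of the sites with a fault and the sections that are hit during $[0,t]$. It depends only on $\theta$. It is the union of the connected sets that the faults generate separately.

The first flip in a section is a hit. Indeed, if it is not a fault, then an adjacent section must have had an earlier flip, since otherwise the flipping site has $d+1$ agreeing neighbors. The claim follows by induction over the finitely many flips.

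Thus the sites of frozen tubes outside $D$ never flip. Nor do the sites of a brick at distance more than $1$ from $D$. A switch at distance more than $R+2$ from $D$ therefore follows its fault-free trajectory. Hence so does every site at distance more than $R_1:=2R+3$ from $D$.

**2. Factorization.** Let $\bar D$ be the $R_2$-neighborhood of $D$, where $R_2:=R_1+2\rho+R+1$. For a polymer $P$, consider the evolution in which all faults outside $P$ are deleted. Let $E_P$ be the event that its set $\bar D$ equals $P$, and let $\Delta_P$ be its value of $F-F_0$.

Damage advances one section at a time, so $E_P$ depends only on $\theta$ in $P$. On $E_P$, the evolution in the $R_1$-neighborhood of $D$ is driven by the rings there and by the fault-free trajectories around it. So $\Delta_P$ depends only on $\theta,\omega,\xi$ in $P$.

The components of $\bar D$ are $P_1,\dots,P_l$ if and only if these polymers are compatible, all $E_{P_i}$ occur, and there is no fault outside them. In that case the sets $D\cap P_i$ are more than $2R_2$ apart. Their $R_1$-neighborhoods then evolve separately, and no $f_x$ depends on two of them. Hence $F-F_0=\sum_i\Delta_{P_i}$. By independence,
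$$
E_\theta[e^F]=e^{F_0-t\sum_x\varepsilon_x}\,\Xi,\qquad w(P):=e^{t\sum_{x\in P}\varepsilon_x}\,E_\theta[e^{\Delta_P};E_P], \tag{A.2}
$$
and
$$
0\le w(P)\le e^{(5t+4\|\Phi\|)|P|}\operatorname{Prob}(E_P). \tag{A.3}
$$

### A.3 Convergence of the expansion

Put $\tau:=2^{d-1}t$, let $\delta\in(0,1)$, and suppose that all $\varepsilon_x\le e^{-3\tau/\delta}$. Sort the frozen tubes into $d2^{d-1}$ classes, by their direction and the parities of their transverse position. Tubes in one class are disjoint.

On $E_P$ we have $|P|\le(2R_2+1)^d|D|$. So, for some $c=c(d,R,\rho)>0$, either at least $c|P|$ sites of $P$ have a fault, or at least $c|P|$ sections of one class are hit. The first event has probability at most $2^{|P|}\delta^{c|P|}$.

For the second event, fix the class. Mark each hit section by the cause of its first hit: a fault, or one of its two adjacent sections. These marks split the hit sections into disjoint intervals. Each interval has a root section with a fault. On the two sides of the root it has, say, $a$ and $a'$ sections, whose rings occur in order of their distance from the root. For a given interval and root this has probability at most
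$$
e^{-3\tau/\delta}\,\tau\,\frac{\tau^a}{a!}\,\frac{\tau^{a'}}{a'!}\le\delta^{1+a+a'},
$$
where we used $\tau^j/j!\le\delta^je^{\tau/\delta}$ three times. Disjoint intervals involve independent clocks. The sections of the class inside $P$ admit at most $4^{|P|}$ markings, counting "not hit" as a mark. Therefore
$$
\operatorname{Prob}(E_P)\le(1+d2^{d-1})\,(4\delta^c)^{|P|}.
$$

Choose $\delta=e^{-\kappa't}$, with $\kappa'=\kappa'(d,R,\Phi)$ so large that (A.3) gives $w(P)\le e^{-\kappa_d|P|}$ for all $t\ge1$ and all $\omega$. Then choose $\kappa$ such that $3\tau/\delta\le e^{\kappa t}$ for all $t\ge1$. Now (A.1) applies.

Take $b=0$. By (A.2),
$$
\log E_\theta[e^F]=G+(F_0-G)-t\sum_x\varepsilon_x+\sum_X\psi_X .
$$
By (1.5), $F_0-G$ is a sum over $x$ of terms bounded by $2\varepsilon t+2\|\Phi\|$. The term at $x$ depends only on the ball of radius $\rho+R+1$ around $x$, and we assign it to that ball. We assign $-t\varepsilon_x$ to $\{x\}$. Adding these terms to the $\psi_X$ defines $\Psi_X$. Since $\varepsilon t\le1$, part (i) follows.

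For part (ii), note that the update rules and the rewards depend only on the $k_x$, which are invariant under a global sign change. A translation by $v$ followed by a global sign change maps frozen tubes to frozen tubes. Since $v$ has odd coordinate sum, this map acts on $\tilde\xi$ as a plain translation, which preserves $\Phi$. All terms of $\Psi_X$ are therefore carried to those of $\Psi_{X+v}$.

### A.4 Passage to infinite volume

Put $b:=\exp(-e^{\kappa t})$. The functions $\psi_X$ for boundary rates $b$ and $0$ coincide unless $X$ meets $\partial\Lambda$. So (A.1) and (A.2) give
$$
|\log Z_\Lambda^b(\xi)-\log Z_\Lambda(\xi)|\le(t+2)|\partial\Lambda|. \tag{A.4}
$$

Let $\zeta:=\tilde\xi$. For $b'\in\{0,b\}$, let $p_{b'}$ be the probability to see $\zeta$ on $\Lambda$ at time $t$ when we start from $\nu$ and the spins of $\partial\Lambda$ flip at rate $b'$. For $\sigma$ equal to $\zeta$ off $\Lambda$, the Gibbs property of $\nu$ gives
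$$
\nu[\sigma_\Lambda]=\nu[\zeta_\Lambda]\,e^{-[H(\sigma)-H(\zeta)]+O(|\partial\Lambda|)}.
$$
By (1.3) and (A.4), both $\log p_0$ and $\log p_b$ therefore equal
$$
\log\nu[\zeta_\Lambda]-t|\Lambda|+\log Z_\Lambda(\xi)+O(|\partial\Lambda|). \tag{A.5}
$$

**1. Lower bound.** Construct the infinite-volume process from rate-one clocks, and require that none of the clocks in $\partial\Lambda$ rings. This gives $\nu_t[\zeta_\Lambda]\ge e^{-t|\partial\Lambda|}p_0$.

**2. Upper bound.** Let $\mathcal N$ be the number of flips in $\partial\Lambda$ during $[0,t]$. Compare the infinite-volume process with the one whose rates in $\partial\Lambda$ are replaced by $b$. Since $0\le c\le1$, Girsanov's formula bounds the density of the former with respect to the latter by $b^{-\mathcal N}e^{t|\partial\Lambda|}$. For every $\gamma>0$ we obtain
$$
\nu_t[\zeta_\Lambda]\le b^{-\gamma|\Lambda|}\,e^{t|\partial\Lambda|}\,p_b+\operatorname{Prob}(\mathcal N>\gamma|\Lambda|).
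$$
The variable $\mathcal N$ is dominated by a Poisson variable with mean $t|\partial\Lambda|$. So the last term is at most $(et|\partial\Lambda|/(\gamma|\Lambda|))^{\gamma|\Lambda|}$. This is negligible compared with
$$
\nu_t[\zeta_\Lambda]\ge e^{-t|\Lambda|}\nu[\zeta_\Lambda]\ge e^{-O(|\Lambda|)}.
$$

Combine both bounds with (A.5), let $|\Lambda|\to\infty$, and then let $\gamma\downarrow0$. All estimates are uniform in $\xi$, so (1.7) follows. $\square$
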